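# Linear processes on sparse excitatory networks: critical power laws without frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector autoregressive (VAR) and Hawkes processes with non-negative, short-memory interactions on a sparse random graph. Mastromatteo, Bacry and Muzy asked whether such an ensemble can have a non-fluctuating largest eigenvalue attached to a soft spectral edge, and suggested that slow relaxation requires negative couplings. We answer their question affirmatively and show that negative couplings are not needed. Our ensemble consists of bounded random weights on the giant component of an Erdős–Rényi or configuration graph, normalized so that all units receive the same total input. One explicit exponent $\kappa$ controls its critical behavior. Up to logarithmic factors, a fraction $\epsilon^\kappa$ of the eigenvalues have real part within $\epsilon$ of the instability point, and for $1<\kappa<\infty$ the autocorrelation decays as $\tau^{1-\kappa}$. The critical autocorrelation is finite if and only if $\kappa>1$, and integrable if and only if $\kappa>2$. Every positive decay exponent occurs at every mean degree larger than one.

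## 1 Introduction

A large system of linearly interacting units can relax slowly even if each unit forgets its past quickly. Mastromatteo, Bacry and Muzy [1] established this for VAR and Hawkes processes at the boundary of their stability region. They found autocorrelations decaying as $\tau^{1-D/2}$ on lattices of dimension $D>2$, and as $\tau^{-1/2}$ in the Gaussian Orthogonal Ensemble (GOE).

The first example relies on a spatial geometry. The second has couplings of both signs, so it cannot describe a Hawkes process. The non-negative random ensemble solved in [1], the regular random graph, has no power law. The authors therefore asked for an ensemble of non-negative matrices, possibly a variant of the Erdős–Rényi one, in which:

1. the largest eigenvalue has vanishing fluctuations;
2. this eigenvalue touches the bulk of the spectrum;
3. the spectral density vanishes at that edge.

They also put forward the hypothesis that slow relaxation needs frustration, that is, some negative interactions.

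Several lines of research bear on this question:

- Critical power laws are now known for centered non-Hermitian couplings [2], block-GOE networks [3] and matrices built from a prescribed spectrum [4]. These constructions do not impose non-negativity.
- Hawkes processes on large networks have been analyzed in mean-field and lattice settings [5], and on diluted random graphs in the subcritical regime [6].
- On the trees that describe sparse random graphs locally, the averaged return probability of the simple random walk is at most $\exp(-\mathrm{const}\cdot t^{1/3})$ [7]. Randomness of the degrees alone thus gives no power law.
- Random biases create traps with power-law holding times, as in the one-dimensional theory of Kesten, Kozlov and Spitzer [8]. The works closest to our method are those of Aïdékon [9] on trees without leaves, and of Ben Arous and Hammond [10] on trees with leaves and an outward bias. The trapping exponent in Eq. (5) is theirs. They used it to describe the displacement and the trapping times of one walker. Related rare-region effects occur in the contact process on networks [11].

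We solve the problem of [1] on the Erdős–Rényi graph itself, and more generally for degree distributions of finite variance. We describe the solution from the three viewpoints used there.

**Stability.** We leave the degrees free to fluctuate and fix the total weight entering each unit. The largest eigenvalue is then deterministic.

**Endogeneity.** The same constraint makes the mean intensities exactly equal. The endogenous noise of the Hawkes process is then homogeneous, so the Hawkes and VAR models have the same correlations.

**Relaxation.** We determine the critical exponent, including the classification of the boundary cases. A power law needs two ingredients: vertices of degree one or two, and a difference between the weights carried by the two directions of an edge.

Our matrices need not be normal, so the unitarity assumption of [1] and its eigenvalue formula for the correlations are unavailable. We replace them by a two-sided estimate on the collision probability of two walkers in the same environment. This estimate is the main technical contribution. It holds for all values of the exponent, with or without leaves, and with biases pointing in either direction.

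Section 2 expresses the correlations without diagonalization. Section 3 defines the ensemble and states the results, and Section 4 treats a symmetric version. Section 5 concludes. The proofs are in the Appendices.

## 2 Linear systems in continuous time

### 2.1 VAR and Hawkes processes

Let $\Phi(\tau)$ be a causal, non-negative $N\times N$ kernel whose integral has spectral radius smaller than one. The Hawkes process is the vector of counting processes $X(t)$ with intensity $\mu+\int\Phi(t-t')\,dX(t')$. The VAR process has the same linear feedback and is driven by Gaussian white noise of mean $\mu$.

For both models, the mean intensity $\Lambda$ and the Fourier transform of the covariance density $c(\tau)$ are [1, 12]

$$
\Lambda=\hat\Psi(0)\mu,\qquad \hat c(\omega)=\hat\Psi^\star(\omega)\,\Sigma\,\hat\Psi^T(\omega),\qquad \hat\Psi=(\mathbb I-\hat\Phi)^{-1}. \tag{1}
$$

In the VAR model we take $\Sigma=\bar\Sigma\,\mathbb I$. In the Hawkes model $\Sigma=\mathrm{diag}(\Lambda)$.

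### 2.2 Factorizable systems without unitarity

We take $\Phi(\tau)=\bar\alpha A\,\phi(\tau)$ with $0<\bar\alpha<1$, where the matrix $A$ has spectral radius at most one. Throughout, $\phi$ is a bounded probability density on $[0,\infty)$ with finite mean $\tau_0$.

Write $\phi^{*n}$ for its convolution powers, with $\phi^{*0}$ the Dirac mass, and set

$$
F_N(n,m)=\frac1N\operatorname{tr}\big[A^n(A^T)^m\big],\qquad g_{nm}(\tau)=\int\phi^{*n}(t)\,\phi^{*m}(t+\tau)\,dt .
$$

If $\Sigma=\bar\Sigma\,\mathbb I$, expanding $\hat\Psi$ in a geometric series gives, for $\tau>0$,

$$
\frac1{N\bar\Sigma}\sum_i c_{ii}(\tau)=\sum_{n\ge0,\;m\ge1}\bar\alpha^{n+m}F_N(n,m)\,g_{nm}(\tau), \tag{2}
$$

$$
\frac1{N\bar\Sigma}\sum_i \hat c_{ii}(0)=\sum_{n,m\ge0}\bar\alpha^{n+m}F_N(n,m). \tag{3}
$$

We call (2) the autocorrelation and (3) the memory.

## 3 The normalized random graph ensemble

### 3.1 Definition

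**The graph.** Let $(p_k)$ be a degree distribution with mean $\bar k$, and put

$$
f(z)=\frac1{\bar k}\sum_{k\ge1}kp_kz^{k-1}.
$$

We assume $1<f'(1)<\infty$. Let $T$ be the Galton–Watson tree whose root has degree distribution $(p_k)$ and whose other vertices have offspring generating function $f$.

We allow any sequence of random simple graphs with two properties:

- it converges locally in probability to $T$;
- the fraction of vertices in its largest component converges in probability to $\mathbb P(T\text{ is infinite})$.

Both hold for Erdős–Rényi graphs of mean degree $\bar k>1$. They also hold for uniform simple graphs with prescribed degrees, when the empirical degree law converges to $(p_k)$ together with its second moment [13, Chs. 2 and 4].

The units are the $N$ vertices of the largest component.

**The weights.** Each edge $\{i,j\}$ receives an independent copy of a pair $(w_{ij},w_{ji})\in[1,W]^2$, whose law is invariant under exchange of the two entries. The two entries may be dependent. We set $w_{ij}=0$ on non-edges and take $A=P$, where

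$$
P_{ij}=\frac{w_{ij}}{w_i},\qquad w_i=\sum_jw_{ij}. \tag{4}
$$

**The exponent.** Let $q\in[0,1)$ be the smallest fixed point of $f$, and define

$$
\chi=f'(q)\in[0,1),\qquad M(r)=\mathbb E\big[(w_{ij}/w_{ji})^r\big],\qquad d=\begin{cases}1&\text{if }p_1>0,\\2&\text{if }p_1=0.\end{cases}
$$

The function $M$ is even and convex, with $M\ge M(0)=1$. Also, $\chi>0$ exactly when $p_1+p_2>0$.

If $\chi>0$ and $\mathbb P(w_{ij}\ne w_{ji})>0$, we define $s>0$ and $\kappa$ uniquely by

$$
\chi\,M(s)=1,\qquad \kappa=d\,s. \tag{5}
$$

Otherwise we set $\kappa=\infty$.

Below, $C$, $b$ and $\delta$ denote positive constants that may change from line to line. They do not depend on $N$, $\bar\alpha$ or the asymptotic variable under consideration.

### 3.2 Stability in the normalized ensemble

The matrix $P$ is stochastic and irreducible. Hence the spectral radius of $\bar\alpha P$ equals $\bar\alpha$ in every sample, and the system is stable exactly when $\bar\alpha<1$. This gives property 1.

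No unit excites itself. By the Perron–Frobenius theorem, every proper subset of units remains strictly subcritical on its own at $\bar\alpha=1$.

### 3.3 Endogeneity and Relaxation in the normalized ensemble

For a uniform input $\mu_i=\bar\mu$, Eq. (1) gives

$$
\Lambda_i=\bar\Lambda=\frac{\bar\mu}{1-\bar\alpha}\qquad\text{for all }i.
$$

Thus (2) and (3) apply to the Hawkes process, with $\bar\Sigma=\bar\Lambda$.

The number $F_N(n,m)$ is a collision probability. Start two independent walkers with transition matrix $P$ at the same uniformly chosen vertex. Then $F_N(n,m)$ is the probability that the first, after $n$ steps, is at the position of the second after $m$ steps.

**Result 1 (collisions).** *For all $n,m\geq0$, $F_N(n,m)$ converges in probability to a deterministic limit $F(n,m)=F(m,n)$. If $\kappa<\infty$, then*

$$
F(n,m)\le C\,m^{-\kappa}\log^b(2m)\qquad(n\ge0,\ m\ge1), \tag{6}
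$$

$$
F(2n,2m)\ge C^{-1}(n+m)^{-\kappa}\qquad(n+m\ge1). \tag{7}
$$

*If $\kappa=\infty$, then (6) holds with any finite exponent in place of $\kappa$.*

This is proved in Appendices A–C.

Since $0\le F_N\le1$ and $g_{nm}\le\|\phi\|_\infty$ for $m\geq1$, the autocorrelation and the memory converge in probability for every $\bar\alpha<1$. Their limits, denoted $\mathcal C_{\bar\alpha}(\tau)$ and $\mathcal M_{\bar\alpha}$, are obtained by replacing $F_N$ with $F$ in (2) and (3).

### 3.4 Criticality

As in [1], we first let $N\to\infty$, and then let $\bar\alpha\uparrow1$ at fixed $\bar\Lambda$. By monotone convergence, the limits $\mathcal C_1(\tau)$ and $\mathcal M_1$ are given by the same series with $\bar\alpha=1$.

**Result 2 (critical relaxation).** *For both the Hawkes and the VAR model:*

- *If $\kappa\le1$, then $\mathcal C_1(\tau)=\infty$ for every $\tau>0$.*
- *If $1<\kappa<\infty$ and $\phi$ has a finite moment of order $\max(1,\kappa-1)$, then*

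$$
C^{-1}\tau^{1-\kappa}\le\mathcal C_1(\tau)\le C\,\tau^{1-\kappa}\log^b\tau\qquad(\tau\ge2). \tag{8}
$$

- *If $\kappa=\infty$, then $\mathcal C_1(\tau)=O(\tau^{-p})$ whenever $\phi$ has a finite moment of order $p\ge1$.*

*The critical memory $\mathcal M_1$ is finite if and only if $\kappa>2$. For $\kappa<2$, one has $\mathcal M_{\bar\alpha}=(1-\bar\alpha)^{\kappa-2+o(1)}$ as $\bar\alpha\uparrow1$.*

In the long-memory range $1<\kappa\le2$, the moment condition is just the finite mean assumed in [1].

The same exponent describes the spectrum. The eigenvalues $\lambda_a$ of $A$ may be complex, so we count them through

$$
\mathcal N(\epsilon)=\frac1N\#\{a:\operatorname{Re}\lambda_a\ge1-\epsilon\}.
$$

**Result 3 (spectral edge).** *Let $\kappa<\infty$. For each sufficiently small fixed $\epsilon>0$, with probability tending to one as $N\to\infty$,*

$$
C^{-1}\epsilon^\kappa\log^{-\kappa}(1/\epsilon)\le\mathcal N(\epsilon)\le C\,\epsilon^\kappa\log^b(1/\epsilon). \tag{9}
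$$

Results 2 and 3 are proved in Appendix D.

All eigenvalues lie in the unit disk, so the lower bound in (9) places a positive fraction of them in every neighborhood of $1$. This is property 2. For $\kappa>1$ the upper bound is $o(\epsilon)$. This is property 3 in integrated form, which does not presuppose that a density exists.

**An example: the Erdős–Rényi graph.** Here $f(z)=e^{\bar k(z-1)}$ and $d=1$. The number $\chi=\bar kq$ is the solution in $(0,1)$ of $\chi e^{-\chi}=\bar ke^{-\bar k}$.

Give each edge the weights $(1,W)$ or $(W,1)$ according to a fair coin. Then $M(r)=\cosh(r\log W)$, and

$$
\kappa=\frac{\log W_c}{\log W},\qquad W_c=\frac{1+\sqrt{1-\chi^2}}{\chi}.
$$

For an exponential kernel, the critical phases are as follows.

| Asymmetry | Critical autocorrelation |
|---|---|
| $W=1$ | decays faster than any power |
| $1<W<W_c^{1/2}$ | integrable power law |
| $W_c^{1/2}\le W<W_c$ | power law with long memory |
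| $W\ge W_c$ | infinite |

For any $\bar k>1$, the decay exponent $\kappa-1$ takes every positive value as $W$ ranges over $(1,W_c)$. At $W=W_c^{2/3}$, this purely excitatory network has the GOE exponent $1/2$.

**Interpretation of the exponent.** Informally, $\chi$ is the probability that an escape route continues for one more step without splitting into two infinite routes. Along such a route the ratios $w_{ij}/w_{ji}$ multiply. They form a barrier that retains a walker for a time $t$ with probability of order $t^{-s}$. A leaf has one route to block, while without leaves at least two must be blocked. This accounts for the factor $d$.

## 4 The symmetrized ensemble

The three properties can also be obtained with symmetric matrices. On the same weighted graph, take $A=Q$ with

$$
Q_{ij}=\sqrt{P_{ij}P_{ji}}\ge0 .
$$

For any real vector $x$,

$$
|x^TQx|\le\tfrac12\sum_{i,j}\big(P_{ij}x_i^2+P_{ji}x_j^2\big)=|x|^2 .
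$$

The spectrum of $Q$ therefore lies in $[-1,1]$.

**Result 4.** *Results 1 and 3 hold for $A=Q$ with the same $\kappa$. So does Result 2 for the VAR model.*

The Appendices treat $P$ and $Q$ together. For $\kappa<\infty$, Eq. (9) forces the largest eigenvalue of $Q$ to converge to $1$ in probability. For $1<\kappa<\infty$, the ensemble $Q$ thus has properties 1–3 and satisfies the unitarity assumption of [1].

We make no claim about the Hawkes correlations for $Q$, since its mean intensities are not homogeneous.

## 5 Conclusions

Fixing the total input of each unit controls the largest eigenvalue of a sparse random network, and non-reciprocal weights then give it a power-law spectral edge. This answers the open question of [1]. It also shows that the frustration hypothesis fails for random networks: a Hawkes process with an exponential kernel and bounded positive weights can have long memory on an Erdős–Rényi graph.

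The mechanism differs from that of the GOE. The exponent varies continuously with the disorder, and rare, almost closed groups of units are enough to produce it.

We have not determined the exact logarithmic corrections in (8) and (9), or the cutoff of the power law at finite $N$.

## Appendix A. The large $N$ limit

Let $o$ be the root of $T$, and let $\mathcal I$ be the event that $T$ is infinite. We equip $T$ with weights as in Section 3.1.

The entry $(A^n(A^T)^m)_{ii}$ lies in $[0,1]$ and depends on a weighted neighborhood of $i$ of fixed radius. Given the graph, disjoint neighborhoods have independent weights. By local convergence, only a vanishing fraction of pairs of neighborhoods intersect. Chebyshev's inequality therefore allows us to average over the weights first.

For fixed $K$, with probability tending to one, the largest component is contained in the set of vertices whose component has at least $K$ vertices. Membership in this set is a local property. The difference between the two sets has limiting density $\mathbb P(K\le|T|<\infty)$, which vanishes as $K\to\infty$. Local convergence now yields $F_N\to F$ in probability, with

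$$
F(n,m)=\begin{cases}\mathbb E\big[\sum_xP^n(o,x)P^m(o,x)\,\big|\,\mathcal I\big]&\text{if }A=P,\\[2pt] \mathbb E\big[P^{n+m}(o,o)\,\big|\,\mathcal I\big]&\text{if }A=Q.\end{cases} \tag{10}
$$

In the second line we used $Q^j(o,o)=P^j(o,o)$. This holds because a closed walk on a tree crosses each edge equally often in the two directions.

Let $(Z_t)$ be the walk on $T$ with transition matrix $P$, started at $o$. Given the weighted tree, let $h(x,y)$ be the probability of ever visiting $y$ from $x$, with $h(x,x)=1$. Define

$$
H(t)=\mathbb E\big[h(o,Z_t)\,\big|\,\mathcal I\big].
$$

Since $P^n(o,x)\le h(o,x)$, we have $F(n,m)\le H(m)$ for $A=P$. For $A=Q$ we have $F(n,m)\le H(n+m)$. To prove (6), it thus suffices to show that

$$
H(t)\le C\,t^{-dr}\log^b(2t)\quad(t\geq1)\qquad\text{whenever }r>0\text{ and }\chi M(r)\le1. \tag{11}
$$

Indeed, we can take $r=s$ if $\kappa<\infty$, and any $r>0$ otherwise.

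## Appendix B. Upper bound on the collision probability

Fix $r$ as in (11). Probabilities in this appendix refer to the weighted tree and the walk, and are not conditioned on $\mathcal I$ unless this is stated.

### B.1 Conductances

Write $|x|$ for the depth of $x$, $\bar x$ for its parent, and $T_x$ for the weighted subtree rooted at $x$. We call $x$ *infinite* if $T_x$ is infinite. A *side child* of the path $[o,x]$ is a child of a strict ancestor of $x$ that does not lie on the path.

Set $\pi_o=1$ and $\pi_x=\pi_{\bar x}\,w_{\bar xx}/w_{x\bar x}$. The walk on $T$ is reversible, with edge conductances

$$
\pi_xw_{xy}=\pi_yw_{yx}\in[\pi_x,W\pi_x].
$$

We use the standard correspondence between reversible walks and electrical networks [14, Ch. 2].

Let $\beta_y$ be the probability that the walk started at $y$ never visits $\bar y$. Define

$$
\gamma_x=\sum_{y\text{ child of }x}w_{xy}\beta_y,\qquad R_x=1+\frac W{\gamma_x}\in[1,\infty].
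$$

Both depend only on $T_x$. A first-step decomposition gives

$$
\beta_y=\frac{\gamma_y}{\gamma_y+w_{y\bar y}}\ge\frac1{R_y}.
$$

We write $R$ for a variable with the common law of the $R_x$, $x\ne o$.

Let $\Gamma_x/w_x$ be the probability that the walk started at $x$ never returns to $x$. The effective conductance from $x$ to infinity is $\pi_x\Gamma_x$ in $T$, and $\pi_x\gamma_x$ in $T_x$. In particular $\Gamma_x\ge\gamma_x$.

Consider a path $x=v_0,\dots,v_\ell$ and a child $y$ of $v_\ell$ such that $T_y$ avoids the path. The edges leading from $x$ to $y$ have total resistance at most $\sum_j1/\pi_{v_j}$. The resistance from $y$ to infinity in $T_y$ is at most $W/(\pi_{v_\ell}\gamma_y)$. The series law gives

$$
\frac1{\Gamma_x}\le R_y\sum_{j=0}^\ell\frac{\pi_x}{\pi_{v_j}}. \tag{12}
$$

The same bound holds for $1/\gamma_x$ when the path lies in $T_x$.

We also use a theorem of Lyons and Pemantle [15]. Put i.i.d. positive variables $\xi$ on the edges of a supercritical Galton–Watson tree, and give each edge a conductance equal to their product from the root to that edge. If the mean offspring number times $\min_{0\le a\le1}\mathbb E\xi^a$ exceeds one, the network is almost surely transient on non-extinction.

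Here that minimum is $1$, and our conductances are at least these products. Hence, almost surely, $R_x<\infty$ if and only if $x$ is infinite.

### B.2 Resistance of an infinite branch

**Lemma 1.** *For $z\ge3$,*

$$
\mathbb P(R>z\mid R<\infty)\le Cz^{-r}\log^rz,\qquad \mathbb E\big[(R\wedge z)^r\mid R<\infty\big]\le C\log^{r+1}z .
$$

*Proof.* Condition a branch with root $x_0$ to be infinite. An infinite vertex has exactly one infinite child with probability $f'(q)=\chi$. Follow these unique children $x_1,x_2,\dots$ up to the first vertex $x_\ell$ with at least two infinite children. We call this path the *trunk*. Then $\mathbb P(\ell\ge j)=\chi^j$.

Applying (12) to the first two infinite children of $x_\ell$ gives

$$
R\le B\,(R_1\wedge R_2),\qquad B=(1+W)\sum_{j=0}^\ell\frac{\pi_{x_0}}{\pi_{x_j}}\ge1. \tag{13}
$$

The variables $B,R_1,R_2$ are independent, and $R_1,R_2$ have the conditional law of $R$.

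Since $\chi M(r)\le1$, the sequence $(\pi_{x_0}/\pi_{x_j})^r\,\mathbf 1_{\{\ell\ge j\}}$ is a non-negative supermartingale started at $1$. For any integer $L\geq1$, the maximal inequality gives

$$
\mathbb P(B>z)\le\chi^L+\big((1+W)L/z\big)^r .
$$

Taking $L$ to be a large multiple of $\log z$, we obtain $\mathbb P(B>z)\le Cz^{-r}\log^rz$. In particular $\mathbb EB^{a}<\infty$ for $a=3r/4$.

Choose $z_0$ such that $\mathbb P(R>z_0)\,\mathbb EB^a\le1/2$, and let $m_K=\mathbb E(R\wedge K)^a$. Splitting (13) according to whether $R_2\le z_0$ gives

$$
m_K\le\mathbb EB^a\,\big(z_0^a+\mathbb P(R>z_0)\,m_K\big).
$$

Thus $m_K$ is bounded uniformly in $K$, and $\mathbb ER^a<\infty$. It follows that $\mathbb P(R_1\wedge R_2>z)\le Cz^{-3r/2}$, so $\mathbb E(R_1\wedge R_2)^r<\infty$.

Conditioning on $R_1\wedge R_2$ in (13) now yields

$$
\mathbb P(R>z)\le Cz^{-r}\log^rz\;\mathbb E(R_1\wedge R_2)^r .
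$$

This proves the first bound. The second follows by integration. ∎

### B.3 Vertices visited by the walk

The first-moment bound in the next lemma is due to Aïdékon [9] in the leafless case.

**Lemma 2.** *Let $\theta=\mathbb E[1/R]>0$. For $j\geq1$, the probability that the walk visits more than $i$ distinct vertices of depth $j$ is at most $(1-\theta)^i$. Moreover, for any non-negative function $G$ of a weighted branch,*

$$
\mathbb E\sum_{1\le|x|\le L}h(o,x)\,G(T_x)\le\frac L\theta\,\mathbb EG. \tag{14}
$$

*Proof.* When the walk first reaches a new vertex $x$ of depth $j$, the subtree $T_x$ is independent of the trajectory so far. With conditional probability at least $\theta$, the walk never leaves $T_x$, and so visits no further vertex of depth $j$.

This proves the tail bound, and hence $\mathbb E\sum_{|x|=j}h(o,x)\le1/\theta$. Since $h(o,x)$ does not depend on $T_x$, Eq. (14) follows. ∎

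**Lemma 3.** *For $L\ge1$ and $z\ge3$,*

$$
\mathbb E\Big[\mathbf 1_{\mathcal I}\sum_{|x|\le L}h(o,x)\,\mathbf 1_{\{\Gamma_x<1/z\}}\Big]\le CL^{r+3}z^{-dr}\log^{2r+1}z .
$$

*Proof.* Note that $\Gamma_x<1/z$ implies $R_x>z$. We distinguish three kinds of vertices.

*(a) The root.* On $\mathcal I$ it has at least $d$ infinite children. Each child $y$ satisfies $\Gamma_o\ge1/R_y$. Lemma 1, applied independently to the first $d$ infinite children, bounds the contribution by $(Cz^{-r}\log^rz)^d$.

*(b) Vertices $x\ne o$ whose path has no infinite side child.* On $\mathcal I$ this can occur only if $d=1$ and $x$ is infinite. Then $z<R_x<\infty$. By (14) and Lemma 1, the contribution is at most $CLz^{-r}\log^rz$.

*(c) All other vertices.* Let $v$ be the deepest strict ancestor of $x$ with an infinite side child, and let $y$ be its first such child. Put $\ell=|x|-|v|$, and let $B'\ge1$ be the sum in (12) along the path from $x$ to $v$. By (12),

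$$
\mathbf 1_{\{\Gamma_x<1/z\}}\le z^{-r}(R_y\wedge z)^r\,(B')^r\,\mathbf 1_{\{R_x>z\}} .
$$

Each term of $B'$ is a product of at most $\ell$ independent weight ratios. Hence

$$
\mathbb E(B')^r\le(\ell+1)^{r+1}M(r)^\ell .
$$

The $\ell-1$ vertices strictly between $v$ and $x$ have only finite side children. The mean number of such paths descending from $v$ is at most $\max(\bar k,f'(1))\,\chi^{\ell-1}$.

Condition on the path and on which of its side children are infinite. Then $R_y$, $B'$ and $R_x$ are independent, and $R_y$ has the law of $R$ given $R<\infty$. If $d=1$, we bound $\mathbb P(R_x>z)$ by $1$. If $d=2$, every branch is infinite and we bound it by Lemma 1.

All these quantities depend only on $T_v$, and $h(o,x)\le h(o,v)$. We sum over $v$ using (14), and add the term $v=o$. The contribution is at most

$$
CL\sum_{\ell=1}^L(\ell+1)^{r+1}\chi^{\ell-1}M(r)^\ell\;z^{-r}\log^{r+1}z\;\big(z^{-r}\log^rz\big)^{d-1}.
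$$

Since $\chi^{\ell-1}M(r)^\ell\le M(r)$, the lemma follows. ∎

### B.4 Escape through side branches

Call $y$ *open* if $R_y\le R_0$, and let $q_0=\mathbb P(R>R_0)$. Since $q_0\downarrow q$ as $R_0\to\infty$, we can fix $R_0$ so that $f'(q_0)<1$. Let $J(x)$ be the number of strict ancestors of $x$, other than $o$, that have an open side child.

**Lemma 4.** *There is $\eta>0$ such that, with probability at least $1-Ce^{-\delta n}$, all vertices of depth $n$ satisfy $J(x)\ge\eta n$.*

*Proof.* For $0<z<1$, the branching property gives

$$
\mathbb E\sum_{|x|=n}z^{J(x)}=\bar k\,\big[f'(q_0)+z\,(f'(1)-f'(q_0))\big]^{n-1}.
$$

Choose $z$ so that the bracket is smaller than one. The probability of an exceptional vertex is at most $z^{-\eta n}$ times this expression, which decays exponentially for small $\eta$. ∎

Suppose that $v$ has an open child $y$, and let $v'\ne y$ be another neighbor of $v$. A first-step decomposition gives

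$$
w_v\,h(v,v')\le w_{vv'}+(w_v-w_{vv'}-w_{vy}\beta_y)\,h(v,v').
$$

Therefore

$$
h(v,v')\le\rho:=\frac W{W+1/R_0}<1. \tag{15}
$$

### B.5 Proof of Eq. (11)

We may assume that $t$ is large. Set $n=\lceil a_0\log t\rceil$ and $L=\lceil2/\eta\rceil n$, where the constant $a_0$ will be chosen last.

Suppose that the conclusion of Lemma 4 holds at depths $n$ and $L$. Hitting probabilities multiply along paths in a tree, so (15) has two consequences.

- If $|x|\ge n$, then $h(o,x)\le\rho^{\eta n}$.
- From any vertex of depth $L$, the probability of returning to depth $n$ is at most $\rho^n$. Indeed, at least $n$ of its ancestors deeper than $n$ have an open side child.

It follows that

$$
\mathbb P(\mathcal I)\,H(t)\le Ce^{-\delta n}+\mathbb P\big(\mathcal I,\ |Z_i|<L\text{ for all }i\le t\big). \tag{16}
$$

By Lemma 2, the walk visits at most $L^2$ vertices of depth less than $L$, except with probability $L(1-\theta)^L$. Outside this exception, the event in (16) requires one of these vertices to be visited more than $t/L^2$ times. Call $x$ *fast* if $\Gamma_x/w_x\ge L^3/t$. There are three cases.

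- **Fast vertices.** Once $x$ is reached, its number of visits is geometric with parameter $\Gamma_x/w_x$. It exceeds $t/L^2$ with probability at most $e^{1-L}$. By (14), the total contribution is at most $CLe^{-L}$.

- **Other vertices with $k>L$ children.** If at least $(1-q_0)k/2$ children were open, we would have $\Gamma_x/w_x\ge(1-q_0)/(4WR_0)$, and $x$ would be fast for large $t$. By Hoeffding's inequality, the probability of having fewer open children is at most $e^{-\delta L}$. By (14), the total contribution is at most $CLe^{-\delta L}$.

- **Other vertices with at most $L$ children.** These satisfy $w_x\le2WL$, and hence $\Gamma_x<1/z$ with $z=t/(2WL^4)$. By Lemma 3, the probability that $\mathcal I$ holds and one of them is visited is at most $Ct^{-dr}\log^bt$.

For $a_0$ large enough, all the exponentially small terms are $O(t^{-dr})$. This proves (11), and hence (6). ∎

## Appendix C. Lower bound on the collision probability

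Let $\kappa<\infty$ and $t\ge1$. We construct a trap around the root, using the classical exponential change of measure of Cramér.

### C.1 Probability of a trap

With positive probability the root has exactly $d$ children, all of them infinite. Condition on this event, and consider the trunk $x_1,x_2,\dots$ that starts at one of these children. Set $x_0=o$ and $V_j=-\log\pi_{x_j}$.

If $x_j$ has exactly one infinite child, let $D_j$ consist of $x_j$ and the finite subtrees attached to it. The degrees of the vertices of $D_j$ sum to $2|D_j|$. The reversible measure $\nu(x)=\pi_xw_x$ therefore satisfies

$$
\nu(D_j)\le e^{-V_j}Y_j,\qquad Y_j=2|D_j|\,W^{|D_j|}.
$$

If $q=0$, then $|D_j|=1$. Otherwise $x_j$ has on average $qf''(q)/\chi$ finite children. Each starts a subcritical tree with mean offspring number $\chi$. In both cases $\mathbb E|D_j|<\infty$, so $\mathbb E\log Y_j<\infty$.

We can generate the trunk from three independent objects:

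- an infinite random walk $(V_j)$, whose steps are distributed as $\log(w_{ij}/w_{ji})$;
- an i.i.d. sequence $(Y_j)$;
- independent decisions to continue the trunk at each vertex, with probability $\chi$.

Let $\sigma=\min\{j\ge1:V_j\ge\log t\}$. Let $\mathcal E$ be the event that $\sigma<\infty$, that the trunk reaches $x_\sigma$, and that $\sum_{1\le j<\sigma}e^{-V_j}Y_j\le K$. Given the two sequences, the trunk reaches $x_\sigma$ with probability $\chi^{\sigma-1}$.

Let $\tilde{\mathbb P}$ be the law obtained by weighting each step $\Delta V$ with the density $\chi e^{s\Delta V}$. This density is normalized by (5). Under $\tilde{\mathbb P}$ the walk has drift $\chi M'(s)>0$, while $\log Y_j=o(j)$ almost surely. Hence $\sigma$ and $\sum_{j\ge1}e^{-V_j}Y_j$ are almost surely finite.

Fix $K$, independently of $t$, so that this infinite sum is at most $K$ with $\tilde{\mathbb P}$-probability at least $1/2$. Since $V_\sigma\le\log(Wt)$,

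$$
\mathbb P(\mathcal E)=\chi^{-1}\,\tilde{\mathbb E}\Big[e^{-sV_\sigma};\ \sum_{1\le j<\sigma}e^{-V_j}Y_j\le K\Big]\ge\frac{(Wt)^{-s}}{2\chi}.
$$

The $d$ branches are independent. Thus, given $\mathcal I$, the probability that the root is as above and that $\mathcal E$ occurs in every branch is at least $C^{-1}t^{-\kappa}$.

### C.2 Returns inside the trap

On this event, let $U$ be the union of $\{o\}$ and the sets $D_j$, $1\le j<\sigma$, of all $d$ branches. Then $\nu(o)\ge1$ and $\nu(U)\le2W+2K$. Exactly $d$ edges leave $U$, and each has conductance at most $W/t$.

Reversibility gives $P^i(o,x)\le\nu(x)/\nu(o)\le\nu(x)$. The probability of leaving $U$ at any given step is therefore at most $2W/t$. For $i\le t/(4W)$, the walk is in $U$ at time $i$ with probability at least $1/2$. By reversibility and the Cauchy–Schwarz inequality,

$$
P^{2i}(o,o)=\sum_xP^i(o,x)^2\,\frac{\nu(o)}{\nu(x)}\ge\frac1{4\nu(U)}\ge\frac1{8(W+K)} .
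$$

Take $t=4W(n+m)$. For $A=Q$, Eq. (7) follows from (10) with $i=n+m$. For $A=P$, it follows by keeping the term $x=o$ in (10) and using $i=n$ and $i=m$. This completes the proof of Result 1 for both ensembles. ∎

## Appendix D. Critical observables

### D.1 Autocorrelation

Let $S_m$ be the sum of $m$ independent variables of density $\phi$. We use the renewal density theorem [16, Sec. XI.3]: if $g$ is a bounded probability density on $[0,\infty)$ with finite mean $a$, then

$$
\sum_{n\ge1}g^{*n}(t)-g(t)\to1/a\qquad(t\to\infty).
$$

The density $g=\phi*\phi$ is bounded and tends to zero. Hence $u_2=\sum_{n\ge1}\phi^{*2n}$ tends to $1/(2\tau_0)$. It is also locally bounded, and therefore bounded. So is $u=\sum_{n\ge1}\phi^{*n}=\phi+u_2+\phi*u_2$.

**Upper bound.** Suppose that $m_p=\int t^p\phi(t)\,dt<\infty$ for some $p\ge1$. The inequality $(t_1+\dots+t_m)^p\le m^{p-1}\sum_it_i^p$ gives

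$$
\mathbb P(S_m\ge\tau)\le m_p(m/\tau)^p .
$$

For $m\ge2$ it also gives

$$
\tau^p\phi^{*m}(\tau)\le m^p\big[(t^p\phi)*\phi^{*(m-1)}\big](\tau)\le m^p\,m_p\,\|\phi\|_\infty .
$$

Now $g_{0m}=\phi^{*m}\le\|\phi\|_\infty$, and $\sum_{n\ge1}g_{nm}(\tau)\le\|u\|_\infty\,\mathbb P(S_m\ge\tau)$. The term $(n,m)=(0,1)$ vanishes because $A$ has zero diagonal. By (6),

$$
\mathcal C_1(\tau)\le C\sum_{m\ge1}m^{-\kappa}\log^b(2m)\,\min\{1,(m/\tau)^p\}.
$$

For $1<\kappa<\infty$, take $p=\max(1,\kappa-1)$ and split the sum at $m=\tau$. Each part is at most $C\tau^{1-\kappa}\log^{b+1}\tau$.

For $\kappa=\infty$, use (6) with exponent $p+2$. The sum is then $O(\tau^{-p})$.

**Lower bound.** Let $\kappa<\infty$. For $t>0$, set $K=\lceil(t+\tau)/\tau_0\rceil$. For every $t'\le t+\tau$,

$$
\sum_{n>K}\phi^{*2n}(t')=(\phi^{*2K}*u_2)(t')\le\|u_2\|_\infty\,\mathbb P(S_{2K}\le K\tau_0).
$$

By the law of large numbers, this tends to zero as $t\to\infty$, uniformly in $\tau>0$. Hence there is $t_0$ such that, for $t\ge t_0$, the truncated sum $\sum_{n=1}^K\phi^{*2n}$ is at least $1/(4\tau_0)$ at both $t$ and $t+\tau$.

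Insert the integral defining $g_{nm}$ into the series for $\mathcal C_1$. At each $t\geq t_0$, keep only the indices $(2n,2m)$ with $1\le n,m\le K$. By (7),

$$
\mathcal C_1(\tau)\ge C^{-1}\int_{t_0}^\infty(t+\tau)^{-\kappa}\,dt .
$$

This is infinite for $\kappa\le1$, and gives the lower bound in (8) for $\kappa>1$.

### D.2 Memory

For $\kappa<\infty$, the symmetry of $F$ and Result 1 give

$$
C^{-1}\sum_{n+m\ge1}\frac{\bar\alpha^{2(n+m)}}{(n+m)^{\kappa}}\le\mathcal M_{\bar\alpha}\le1+C\sum_{m\ge1}\bar\alpha^m\,m^{1-\kappa}\log^b(2m).
$$

At $\bar\alpha=1$, both sides are finite exactly when $\kappa>2$. For $\kappa<2$, both are $(1-\bar\alpha)^{\kappa-2+o(1)}$ as $\bar\alpha\uparrow1$. For $\kappa=\infty$, the upper bound holds with any exponent, so $\mathcal M_1<\infty$. This completes the proof of Result 2. ∎

### D.3 Spectral edge

Define $\Theta(t)=N^{-1}\sum_ae^{-2t(1-\operatorname{Re}\lambda_a)}$. Schur's inequality states that the squared moduli of the eigenvalues of a matrix sum to at most its squared Frobenius norm. Together with the triangle inequality, it gives

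$$
\frac1N\operatorname{tr}e^{2t(A-\mathbb I)}\le\Theta(t)\le\frac1N\operatorname{tr}\big[e^{t(A-\mathbb I)}e^{t(A^T-\mathbb I)}\big].
$$

Let $n_1,n_2$ be independent Poisson variables of mean $t$. Expanding the exponentials shows that the left side converges in probability to $\mathbb EF(0,n_1+n_2)$, and the right side to $\mathbb EF(n_1,n_2)$.

For $t\ge2$, the sum $n_1+n_2$ is even and at most $4t$ with probability at least $1/4$. Also $\mathbb P(n_2<t/2)\le e^{-t/8}$. By (6) and (7), for each fixed $t\ge2$, with probability tending to one,

$$
C^{-1}t^{-\kappa}\le\Theta(t)\le Ct^{-\kappa}\log^bt .
$$

Finally, since $\operatorname{Re}\lambda_a\le1$,

$$
\Theta(t)-e^{-2t\epsilon}\le\mathcal N(\epsilon)\le e^2\,\Theta(1/\epsilon).
$$

Choosing $t=\kappa\,\epsilon^{-1}\log(1/\epsilon)$ on the left proves (9), and hence Result 3.

The arguments of this appendix apply equally to $A=P$ and $A=Q$, so Result 4 follows as well. ∎
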